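\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\RG}{\mathcal{R}^{\mathrm{G}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title{Minimax Semiparametric Learning for Every Approximation Class, Design and Target}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
General formulas for minimax rates in regression are available for scalar targets over convex classes, and for the whole regression vector in Euclidean loss. Approximately sparse classes are not convex, and their rates have been derived one problem at a time. This paper gives a general characterization, conditionally on the covariates. For every class defined by a polynomial approximation rate, in any dictionary, for every design and for every seminorm loss, the minimax risk under sub-Gaussian errors equals a single geometric modulus up to explicit constants. For symmetric convex classes we evaluate the modulus by local entropy numbers. Consequently, Fano's method is sharp up to a factor $\log n$ for every design and every seminorm loss in the standard Gaussian model over such classes, and this factor cannot be removed. For approximately sparse regression with a well-conditioned design and Gaussian errors, we determine the rate of each individual linear functional up to logarithms. We also treat panels with interactive effects, where the dictionary itself is unknown. There, no polynomial approximation rate suffices for the parametric rate.
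\end{abstract}

\section{Introduction}

Regressions with more unknown coefficients than observations are now routine. Interest usually lies in a small part of the model, such as a slope, an average treatment effect, a family of subgroup effects or a dose--response curve. The rest is a nuisance, and one assumes that it is well approximated by something simple. A basic task of semiparametric theory is to translate this assumption into the best possible accuracy for the target.

Bradic, Chernozhukov, Newey and Zhu (2025) show that the translation is delicate. In a partially linear model, root-$n$ estimation needs faster approximation when the important dictionary elements are unknown than when they are listed in order. They leave open how to characterize minimax optimality for a given linear functional, and ask whether its difficulty is driven by the approximate sparsity of its Riesz representer. We study this question conditionally on the covariates, where it has an answer covering all dictionaries, designs and linear targets at once.

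\subsection{A modulus for approximation classes}

We observe
\begin{equation}\label{eq:model}
Y=X\beta+\varepsilon\in\RR^n,\qquad \beta\in K\subset\RR^p,
\end{equation}
where $X$ is an arbitrary known matrix and $p$ is arbitrarily large. The target is encoded by a seminorm $\ell$ on $\RR^p$. For a linear functional, $\ell(\beta)=|L^\top\beta|$. For many functionals, $\ell(\beta)=\max_j|L_j^\top\beta|$. For a curve, $\ell$ may be any norm of the relevant component of the regression.

A random vector $U$ is \emph{$\sigma$-sub-Gaussian} if $\E\exp(t^\top U)\le\exp(\sigma^2\|t\|_2^2/2)$ for all $t$. For errors, this allows heteroscedasticity and dependence. Define
\[
\Rc(K)=\inf_{\hat\beta}\ \sup_{\beta\in K}\ \sup_{\varepsilon}\ \{\E\,\ell(\hat\beta-\beta)^2\}^{1/2},
\]
where the inner supremum is over all $\sigma$-sub-Gaussian error laws. Let $\RG(K)\le\Rc(K)$ be the same risk with $\varepsilon\sim N(0,\sigma^2I_n)$.

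Let $\{0\}=\Sigma_0\subset\Sigma_1\subset\cdots$ be subsets of $\RR^p$ that are closed under scalar multiplication and satisfy $\Sigma_s+\Sigma_t\subset\Sigma_{s+t}$. One should think of $\Sigma_s$ as the regressions with $s$ terms. For any seminorm $\|\cdot\|$ and $C,\xi>0$, the associated \emph{approximation class} is
\begin{equation}\label{eq:class}
\M_{C,\xi}=\Big\{\beta:\ \inf_{a\in\Sigma_s}\|\beta-a\|\le C(s+1)^{-\xi}\ \text{ for all } s\ge0\Big\}.
\end{equation}

Call a bounded random vector $B$ \emph{hidden} if $XB$ is $\sigma$-sub-Gaussian. Individual values of $XB$ can be much longer than $\sigma$; only its distribution has to resemble noise. Our central quantity is
\begin{equation}\label{eq:omega}
\omega(K)=\sup\Big\{\{\E\,\ell(B)^2\}^{1/2}:\ B\text{ is hidden and takes values in }K\Big\}.
\end{equation}

\subsection{Main contributions}

Our first result is that this modulus is the minimax rate. For every approximation class, every $X$ and every $\ell$,
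\begin{equation}\label{eq:main1}
\tfrac12\,\omega(\M_{C,\xi})\ \le\ \Rc(\M_{C,\xi})\ \le\ 6\cdot2^{\xi}\,\omega(\M_{C,\xi}).
\end{equation}
The bounds hold in finite samples. They need no eigenvalue or overlap condition, and no Riesz representer has to exist.

Our second result concerns symmetric convex classes. Let $e_h$ be the smallest radius at which $2^{h-1}$ balls in the seminorm $\ell$ cover $\{\beta\in K:\|X\beta\|_2\le\sigma\sqrt h\}$. Then
\begin{equation}\label{eq:main2}
\frac1{23}\sup_{h\ge1}e_h\ \le\ \RG(K)\ \le\ \Rc(K)\ \le\ 48\sum_{j=0}^{\lceil\log_2n\rceil}e_{2^j}.
\end{equation}
The first inequality is the usual local Fano bound. The last is the new part. It shows that this bound is always sharp up to $\log n$, even when the loss has no relation to the metric in which the data are observed.

Third, we make the theory explicit for two nonconvex models, with lower bounds that hold under independent Gaussian errors.
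\begin{itemize}
\item For approximately sparse regression with $\xi>1/2$ and a well-conditioned design, the risk of each functional $L$ is, up to logarithms,
\[
\min_{w\in\RR^n}\big\{\sigma\|w\|_2+n^{-(2\xi-1)/(4\xi+2)}\|L-X^\top w\|_\infty\big\}.
\]
\item For an $N\times T$ panel with $R$ factors of arbitrary strength, we bound the risk of the slope from both sides in terms of the singular values of the regressor. If the nuisance is only approximately of low rank, the rate $(NT)^{-1/2}$ is impossible for every $\xi$.
\end{itemize}

Two limitations should be stated at the outset. The lower bound in \eqref{eq:main1} uses dependent errors. For independent Gaussian errors we obtain matching bounds, up to logarithms, in the cases just listed, but not for all nonconvex classes. Also, our risks are conditional on $X$. They do not reflect the gains that a model for the distribution of $X$, such as a sparse propensity score, can bring to unconditional risk.

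\subsection{Literature review}

For scalar functionals over convex classes, Ibragimov and Khasminskii (1985), Donoho and Liu (1991) and Donoho (1994) characterize the risk by a two-point modulus. Armstrong, Koles\'ar and Kwon (2020) apply this theory to high-dimensional regression. Cai and Low (2004) treat finite unions of convex sets, with a gap that grows with the number of sets. When the loss is the metric of the data, rates are determined by metric entropy; see Birg\'e (1983), Yang and Barron (1999) and Neykov (2023). For other losses, the closest work is Juditsky and Nemirovski (2020), who prove near-optimality of polyhedral estimators for sets and norms described by quadratic or semidefinite constraints. Our estimator is a smooth relative of theirs and of the Dantzig selector of Cand\`es and Tao (2007). We are not aware of earlier versions of \eqref{eq:main1} or of the upper bound in \eqref{eq:main2}.

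Lower bounds for sparse models, including those of Cai and Guo (2017), Bradic et al.\ (2025) and Xie and Huang (2026), typically take a worst case over design distributions. Liu, Wang and Wang (2023) obtain root-$n$ treatment effect estimates when either nuisance is sparse. Gu, Yin, Cai and Fan (2026) and Hu and Simchi-Levi (2026) study black-box learners with given error levels. Our results instead concern one specified class, design and target.

Panels with interactive effects were analyzed under strong factors by Bai (2009). With a bounded number of possibly weak factors, Zhu (2019) obtains the parametric rate in a model whose regressor has a factor structure plus noise. Armstrong, Weidner and Zeleneev (2022) obtain the rate $1/\min\{N,T\}$ for regressors with idiosyncratic variation. Our panel estimator applies a correction like theirs after compressing the data. Freeman and Weidner (2023) give upper bounds with infinitely many factors.

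Several tools are borrowed. Mixtures of exponential statistics go back to Robbins (1970), and their duality with moment constraints is developed by Larsson, Ramdas and Ruf (2025). Polyanskiy and Wu (2019) use duality to turn lower bounds into estimators in convex problems. Lemma \ref{lem:ent} is a form of the information bound of Russo and Zou (2016), which we iterate in the manner of chaining. Theorem \ref{thm:atoms} combines Maurey's random sampling (Pisier, 1981) with the moment matching of Lepski, Nemirovski and Spokoiny (1999).

\subsection{Notations and organization}

For a vector $v$, $\|v\|_q$ is the $\ell_q$ norm, $\|v\|_0$ is the number of nonzero entries, and $|v|_{(j)}$ is the $j$th largest absolute entry. For matrices, $\|\cdot\|_{\op}$, $\|\cdot\|_F$ and $\|\cdot\|_*$ are the operator, Frobenius and nuclear norms, and $s_j(\cdot)$ is the $j$th largest singular value. Matrices are treated as vectors through the Frobenius inner product. We write $a\lesssim b$ if $a$ is at most a constant times $b$, and set $1/0=\infty$.

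Section \ref{sec:classes} describes the classes. Sections \ref{sec:lower} and \ref{sec:upper} give the general lower and upper bounds. Section \ref{sec:appl} treats sparse regression and panels. All proofs are in the Appendix.

\section{Approximation Classes}\label{sec:classes}

A nonempty set $K$ is \emph{balanced} if $aK\subset K$ whenever $|a|\le1$. Write $K^+=(K+K)/2$. For $\kappa\ge1$, call $K$ \emph{$\kappa$-convex} if $K^+\subset\kappa K$. This is the only structure that \eqref{eq:main1} uses.

\begin{lemma}\label{lem:class}
The sets $\M_{C,\xi}$ and $\RR^d\times\M_{C,\xi}$ are balanced and $2^\xi$-convex.
\end{lemma}

\subsection{Comparison with the classical modulus}

If $K$ is balanced, $b\in K$ and $\|Xb\|_2\le\sigma$, then $b$ times a random sign is hidden. Hence $\omega(K)$ dominates the two-point modulus
\[
e_1=\sup\{\ell(b):\ b\in K,\ \|Xb\|_2\le\sigma\}.
\]
The two-point modulus is insufficient without convexity. Take $X=I_n$, let $K$ be the set of $k$-sparse vectors with $k\le\sqrt n$, and let the target be $\sum_j\beta_j$. Then $e_1=\sigma\sqrt k$, whereas the Gaussian risk is at least of order $\sigma k$ (Collier, Comminges and Tsybakov, 2017).

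\subsection{Examples}

\begin{example}[Ordered dictionary]
If $\Sigma_s$ is the span of the first $s$ dictionary elements, then $\M_{C,\xi}$ is balanced and convex.
\end{example}

\begin{example}[Unordered dictionary]
Let $\Sigma_s$ consist of all combinations of $s$ dictionary elements. Up to a change of $C$ and an added norm bound at $s=0$, this is the approximate sparsity of Bradic et al.\ (2025). The dictionary may be redundant or infinite, as with ridge functions. In that case $\beta$ records the values of the regression at the finitely many points entering the design and the target. We write $\M^*_{C,\xi}$ for the version in coefficient space, with $\Sigma_s=\{a:\|a\|_0\le s\}$ and the Euclidean norm.
\end{example}

\begin{example}[Unknown dictionary]
Let $\beta$ be a matrix and $\Sigma_s$ the matrices of rank at most $s$. Then $\M_{C,\xi}$ describes approximate sparsity in a basis of unobserved factors and loadings.
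\end{example}

\section{Lower Bounds for General Targets}\label{sec:lower}

\subsection{Lower bound under sub-Gaussian errors}

\begin{theorem}\label{thm:lower}
If $0\in K$, then $\Rc(K)\ge\omega(K)/2$.
\end{theorem}

The reason is that a hidden vector can be read either as signal or as error. For balanced $K$, the bound survives with constant $1/(2\sqrt2)$ if the errors are required to contain an independent $N(0,\sigma^2I_n/2)$ component.

\subsection{Lower bounds under Gaussian errors}

For an integer $h\ge1$, put $K_h=\{\beta\in K:\|X\beta\|_2\le\sigma\sqrt h\}$ and
\[
e_h=\inf\big\{\delta>0:\ K_h\text{ is covered by }2^{h-1}\text{ translates of }\{\ell\le\delta\}\big\}.
\]
The following bound is standard.

\begin{lemma}\label{lem:fano}
If $K$ is balanced, then $\RG(K)\ge e_h/23$ for every $h\ge1$.
\end{lemma}

For a scalar target, Lemma \ref{lem:fano} gives nothing beyond the order of $e_1$. The next result captures the additional cost of nonconvexity.

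\begin{theorem}\label{thm:atoms}
Let $\ell(\beta)=|L^\top\beta|$ and let $k\ge1$ be an integer. Let $a$ be a random vector in $\RR^p$ with finitely many values, put $U=Xa/\sigma$, and let $U'$ be an independent copy of $U$. Suppose that
\begin{itemize}
\item[(i)] $\sum_{j=1}^ks_ja_j\in K$ for all values $a_1,\dots,a_k$ of $a$ and all $s_1,\dots,s_k\in[-1,1]$;
\item[(ii)] $\|\E U\|_2\le\log(ek)/k$, and $\E|U^\top U'|^m\le2^mm!$ for all integers $m\ge2$.
\end{itemize}
Then
\[
\RG(K)\ge\frac{k}{12\log(ek)}\,|\E L^\top a|.
\]
\end{theorem}

Thus sums of $k$ individually weak terms are as difficult as $k/\log(ek)$ times the convex hull of those terms. The sum itself may be easy to detect. The proof compares two distributions of such sums with each other, and neither has to be close to pure noise.

\section{Upper Bounds for General Targets}\label{sec:upper}

\subsection{General methodology and theory}

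Given finitely many vectors $t_i\in\RR^n$ and weights $c_i\ge0$, define
\begin{equation}\label{eq:est}
\Phi(u)=\sum_ic_i\cosh(t_i^\top u),\qquad \hat\beta\in K\ \text{ such that }\ \Phi(Y-X\hat\beta)\le\inf_{b\in K}\Phi(Y-Xb)+\eta,
\end{equation}
where $\eta>0$ is a tolerance. This estimator balances the residuals against a list of contrasts. One list, chosen before seeing $Y$, always suffices.

\begin{theorem}\label{thm:upper}
Let $K$ be balanced with $\omega(K^+)<\infty$. For every $\eta>0$ there is an estimator of the form \eqref{eq:est} such that
\[
\E\,\ell(\hat\beta-\beta)^2\le36\,\omega(K^+)^2+12\eta
\]
for all $\beta\in K$ and all $\sigma$-sub-Gaussian errors. Consequently, every balanced $\kappa$-convex set satisfies
\[
\omega(K)/2\le\Rc(K)\le6\kappa\,\omega(K).
\]
\end{theorem}

Together with Lemma \ref{lem:class}, this proves \eqref{eq:main1}. The weights in \eqref{eq:est} come from the Lagrange multipliers of a slightly relaxed version of \eqref{eq:omega}. Although $K$ need not be convex, maximizing $\E\,\ell(B)^2$ is a linear program in the law of $B$, so duality applies.

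\subsection{An entropy formula for convex classes}

\begin{theorem}\label{thm:entropy}
Let $K$ be balanced and convex, and let $J=\lceil\log_2n\rceil$. Then $\omega(K)\le8\sum_{j=0}^Je_{2^j}$. Hence \eqref{eq:main2} holds, and
\[
\frac1{23}\sup_he_h\le\RG(K)\le\Rc(K)\le48(J+1)\sup_he_h.
\]
\end{theorem}

The theorem determines the Gaussian minimax rate up to $\log n$ for arbitrary linear inverse problems over symmetric convex sets. Examples are treatment effect curves in any norm under any pattern of overlap, and simultaneous estimation of arbitrarily many functionals. It also shows that dependence and non-Gaussianity of sub-Gaussian errors cost at most a factor of order $\log n$ in all these problems.

No logarithm is lost when the terms $e_{2^j}$ decay geometrically away from their maximum. For a scalar target, $e_h\le2^{1-h}\sqrt h\,e_1$, which recovers the classical rate $e_1$.

\begin{remark}\label{rem:log}
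The factor $\log n$ cannot be removed from the entropy formula. Let $X=I_n$, $K=\RR^n$ and $\sigma=1$. Split the coordinates into blocks $\beta_{[j]}$ of sizes $2^j$, and let $\ell(\beta)=\sum_j2^{-j/2}\|\beta_{[j]}\|_2$. By Anderson's lemma, $\RG(K)\ge\E\,\ell(\varepsilon)\asymp\log n$. On $K_h$, the blocks with $2^j>h/64$ contribute $O(1)$ to $\ell$. The other blocks can be covered to Euclidean accuracies $2^j/\sqrt h$ with $\prod_{2^j\le h/64}(3h2^{-j})^{2^j}\le2^{h-1}$ points in total. Hence $\sup_he_h=O(1)$.
\end{remark}

\begin{remark}
For $0<\xi<1/2$, the unordered class $\M^*_{C,\xi}$ lies between two constant multiples of a balanced convex set (Lemma \ref{lem:seq}). Theorem \ref{thm:entropy} therefore applies to it, with constants depending on $\xi$, for every design and loss.
\end{remark}

\section{Linear Functionals of Approximately Sparse Models}\label{sec:appl}

\subsection{Known dictionary}

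Let $K=\M^*_{C,\xi}$ with $\xi>1/2$ and $p\ge2$, and let $\ell(\beta)=|L^\top\beta|$. Normalize the columns of $X$ to have Euclidean norm at most $\sqrt n$. Define
\begin{equation}\label{eq:rho}
\begin{aligned}
\rho_L(r)&=\min_{w\in\RR^n}\{\sigma\|w\|_2+r\|L-X^\top w\|_\infty\}\\
&=\max\{L^\top b:\ \|Xb\|_2\le\sigma,\ \|b\|_1\le r\},
\end{aligned}
\end{equation}
where the equality is convex duality. The upper bound uses the following condition.

\begin{assumption}\label{ass:re}
For a constant $c_0$ and all $b\in\RR^p$,
$\|b\|_2\le c_0\big(n^{-1/2}\|Xb\|_2+\sqrt{\log p/n}\,\|b\|_1\big)$.
\end{assumption}

This holds with high probability for Gaussian designs whose covariance eigenvalues are bounded above and away from zero (Raskutti, Wainwright and Yu, 2010).

\begin{theorem}\label{thm:sparse}
Put $\gamma=(2\xi-1)/(4\xi+2)$. For $n$ large enough, every normalized design and every $L$ satisfy
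\[
\RG(\M^*_{C,\xi})\gtrsim\rho_L\big(n^{-\gamma}/\log n\big).
\]
If Assumption \ref{ass:re} holds and $\log p/n$ is small enough, then
\[
\Rc(\M^*_{C,\xi})\lesssim\rho_L\big((\log p/n)^\gamma\big).
\]
The constants and thresholds depend only on $C,\xi,\sigma,c_0$. The two bounds differ by a factor of order at most $(\log n)(\log p)^\gamma$.
\end{theorem}

The upper bound is the familiar residual balancing argument of Zhang and Zhang (2014), Javanmard and Montanari (2014) and Athey, Imbens and Wager (2018). The contribution is the lower bound, which shows that this argument is nearly optimal for each functional and each realized design.

The numbers $nw_i$ play the role of the Riesz representer at the sample points. Conditionally on the design, the difficulty is governed by how well weights of small variance can balance the dictionary. Sparsity of the representer matters only through this tradeoff.

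\subsection{Unknown dictionary}

Consider the $N\times T$ panel
\begin{equation}\label{eq:panel}
Y=\theta D+\Gamma+\varepsilon,
\end{equation}
with known regressor $D$, parameter $(\theta,\Gamma)$ and loss $|\hat\theta-\theta|$. Let $d_m=s_m(D)$, with $d_m=0$ for $m>\min\{N,T\}$, and define
\[
\tau_k=\max_{m>k}\sqrt m\,d_m,\qquad \delta_k=\Big(\sum_{m>k}d_m^2\Big)^{1/2}.
\]

Our estimator has two integer inputs, $k\ge1$ and $m>2k$, with $d_m>0$. Let $P$ and $Q$ contain the leading $m$ left and right singular vectors of $D$. Set
\begin{equation}\label{eq:panelest}
\Pi=\diag(d_1,\dots,d_m)^{-1}P^\top YQ,\qquad \tilde\theta\in\arg\min_{t\in\RR}s_{k+1}(\Pi-tI_m),\qquad \hat\theta=\frac{\tr(\Pi-\tilde H)}m,
\end{equation}
where $\tilde H$ is the rank-$k$ truncated singular value decomposition of $\Pi-\tilde\theta I_m$.

\begin{theorem}\label{thm:panel}
Let $R\ge1$, $R_0=\lfloor R/2\rfloor$ and $\mathcal F_R=\{(\theta,\Gamma):\rank\Gamma\le R\}$. For every $N,T$ and $D$, with universal constants,
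\[
\frac{\sigma R}{\tau_{R_0}}\lesssim\Rc(\mathcal F_R)\lesssim\frac{\sigma R}{\tau_{2R}},\qquad\qquad \RG(\mathcal F_R)\gtrsim\frac{\sigma R}{\delta_{R_0}\log(eR)}.
\]
\end{theorem}

The first two bounds match whenever $\tau_{R_0}\asymp\tau_{2R}$. Since $\delta_k^2\le\tau_k^2\log(e\min\{N,T\})$, independent Gaussian errors can then improve the rate only by logarithms.

\begin{example}[Idiosyncratic regressor]
Suppose that $N\ge T$, $R\le T/8$ and $d_m\asymp\sqrt N$ for $m\le T/2$. Then $\Rc(\mathcal F_R)\asymp\sigma R/\sqrt{NT}$, whatever the ratio $N/T$ and the strength of the factors.
\end{example}

\begin{example}[Staggered adoption]
Suppose that $T$ cohorts of equal size adopt a treatment in successive periods. Then $D$ repeats the rows of a triangular matrix of ones, and $d_m\asymp\sqrt{NT}/m$ for $m\le T$. For $2R<T$ we obtain $\Rc(\mathcal F_R)\asymp\sigma R^{3/2}/\sqrt{NT}$. For bounded $R$ this is the parametric rate, although the regressor has no idiosyncratic variation.
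\end{example}

Finally, let $\mathcal P_{C,\xi}$ be the set of $(\theta,\Gamma)$ such that $\Gamma$ belongs to the class \eqref{eq:class} built from ranks and the norm $\|\cdot\|_F/\sqrt{NT}$.

\begin{theorem}\label{thm:approxrank}
Let $N\ge T$, $\xi>1/2$ and $k_N=\lceil N^{1/(2\xi+1)}\rceil$. For $N$ large enough and every $D$,
\[
\RG(\mathcal P_{C,\xi})\gtrsim\frac{k_N}{\|D\|_F\log N}.
\]
If $m>2k_N$ and $m\ge c_1T$ for a constant $c_1>0$, then $\Rc(\mathcal P_{C,\xi})\lesssim k_N/(\sqrt m\,d_m)$. The constants depend only on $C,\xi,\sigma,c_1$.
\end{theorem}

For an idiosyncratic regressor with $N=T$, the rate is $N^{-2\xi/(2\xi+1)}$ up to a logarithm. More generally, if $\|D\|_F\lesssim\sqrt{NT}$, then $\sqrt{NT}\,\RG(\mathcal P_{C,\xi})\to\infty$ as $N\to\infty$. Because the classes are nested, this holds for every $\xi>0$. In Bradic et al.\ (2025), not knowing the order of the dictionary raises the approximation rate needed for parametric accuracy. When the dictionary itself is unknown, no polynomial rate is enough.

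\section{Discussion}

Conditionally on the design, one modulus determines the minimax rate of every linear target over every approximation class with sub-Gaussian errors. For symmetric convex classes it reduces to local entropy up to a logarithm. For the sparse and low-rank problems of Section \ref{sec:appl} it reduces to explicit features of the design.

Several questions remain. The contrasts in \eqref{eq:est} depend on $K$, $X$, $\ell$ and $\sigma$, and we do not claim that they can be computed efficiently or chosen adaptively. We have not determined all nonconvex classes for which $\RG$ and $\Rc$ agree up to logarithms. It would also be useful to have an analogue of \eqref{eq:omega} that incorporates a model for the distribution of the covariates.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Armstrong, T. B., Koles\'ar, M. and Kwon, S. (2020). Bias-aware inference in regularized regression models. arXiv:2012.14823.

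Armstrong, T. B., Weidner, M. and Zeleneev, A. (2022). Robust estimation and inference in panels with interactive fixed effects. arXiv:2210.06639.

Athey, S., Imbens, G. W. and Wager, S. (2018). Approximate residual balancing: debiased inference of average treatment effects in high dimensions. \emph{J. R. Stat. Soc. B} 80.

Bai, J. (2009). Panel data models with interactive fixed effects. \emph{Econometrica} 77.

Birg\'e, L. (1983). Approximation dans les espaces m\'etriques et th\'eorie de l'estimation. \emph{Z. Wahrsch. Verw. Gebiete} 65.

Bradic, J., Chernozhukov, V., Newey, W. K. and Zhu, Y. (2025). Minimax semiparametric learning with approximate sparsity. arXiv:1912.12213, first version 2019.

Cai, T. T. and Guo, Z. (2017). Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. \emph{Ann. Statist.} 45.

Cai, T. T. and Low, M. G. (2004). Minimax estimation of linear functionals over nonconvex parameter spaces. \emph{Ann. Statist.} 32.

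Cand\`es, E. and Tao, T. (2007). The Dantzig selector: statistical estimation when $p$ is much larger than $n$. \emph{Ann. Statist.} 35.

Collier, O., Comminges, L. and Tsybakov, A. B. (2017). Minimax estimation of linear and quadratic functionals on sparsity classes. \emph{Ann. Statist.} 45.

Donoho, D. L. (1994). Statistical estimation and optimal recovery. \emph{Ann. Statist.} 22.

Donoho, D. L. and Liu, R. C. (1991). Geometrizing rates of convergence, III. \emph{Ann. Statist.} 19.

Fan, K. (1953). Minimax theorems. \emph{Proc. Natl. Acad. Sci.} 39.

Freeman, H. and Weidner, M. (2023). Linear panel regressions with two-way unobserved heterogeneity. \emph{J. Econometrics} 237.

Gu, Y., Yin, Q., Cai, T. and Fan, J. (2026). Optimally taming biases in black-box models for efficient semiparametric estimation. arXiv:2606.06368.

Hu, H. and Simchi-Levi, D. (2026). Sharp structure-agnostic minimax risk for partial linear models. arXiv:2609.07997.

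Ibragimov, I. A. and Khasminskii, R. Z. (1985). On nonparametric estimation of the value of a linear functional in Gaussian white noise. \emph{Theory Probab. Appl.} 29.

Javanmard, A. and Montanari, A. (2014). Confidence intervals and hypothesis testing for high-dimensional regression. \emph{J. Mach. Learn. Res.} 15.

Juditsky, A. and Nemirovski, A. (2020). On polyhedral estimation of signals via indirect observations. \emph{Electron. J. Stat.} 14.

Larsson, M., Ramdas, A. and Ruf, J. (2025). Testing hypotheses generated by constraints. Preprint.

Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields} 113.

Liu, L., Wang, X. and Wang, Y. (2023). Root-$n$ consistent semiparametric learning with high-dimensional nuisance parameters under minimal sparsity. arXiv:2305.04174.

Meckes, E. S. (2019). \emph{The Random Matrix Theory of the Classical Compact Groups}. Cambridge University Press.

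Neykov, M. (2023). On the minimax rate of the Gaussian sequence model under bounded convex constraints. \emph{IEEE Trans. Inform. Theory} 69.

Pisier, G. (1981). Remarques sur un r\'esultat non publi\'e de B. Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique.

Polyanskiy, Y. and Wu, Y. (2019). Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.

Raskutti, G., Wainwright, M. J. and Yu, B. (2010). Restricted eigenvalue properties for correlated Gaussian designs. \emph{J. Mach. Learn. Res.} 11.

Robbins, H. (1970). Statistical methods related to the law of the iterated logarithm. \emph{Ann. Math. Statist.} 41.

Russo, D. and Zou, J. (2016). Controlling bias in adaptive data analysis using information theory. \emph{AISTATS}.

Xie, J. and Huang, D. (2026). Linear functional testing with general loadings in sparse regression: separation rates and computational barriers. arXiv:2605.21360.

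Yang, Y. and Barron, A. (1999). Information-theoretic determination of minimax rates of convergence. \emph{Ann. Statist.} 27.

Zhang, C.-H. and Zhang, S. S. (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. \emph{J. R. Stat. Soc. B} 76.

Zhu, Y. (2019). How well can we learn large factor models without assuming strong factors? arXiv:1910.10382.
\par}

\appendix

\section{Proof of Lemma \ref{lem:class}}

Balancedness is immediate. Let $\beta,\beta'\in\M_{C,\xi}$, $s\ge0$ and $t=\lfloor s/2\rfloor$. The average of two elements of $\Sigma_t$ lies in $\Sigma_s$. Hence the distance from $(\beta+\beta')/2$ to $\Sigma_s$ is at most $C(t+1)^{-\xi}\le2^\xi C(s+1)^{-\xi}$. Unrestricted coordinates affect neither property. \qed

\section{Proofs for Section \ref{sec:lower}}

In this appendix and the next we take $\sigma=1$, by dividing $Y$ and $X$ by $\sigma$.

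\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\hat\beta$ have maximal root mean square risk $r$, and let $B$ be hidden with values in $K$. The parameter $0$ with error $XB$ gives $\E\,\ell(\hat\beta(XB))^2\le r^2$. Each parameter $b\in K$ with error $0$ gives $\ell(\hat\beta(Xb)-b)\le r$. By Minkowski's inequality, $\{\E\,\ell(B)^2\}^{1/2}\le2r$. For the variant stated after the theorem, replace $B$ by $B/\sqrt2$ and add the same independent $N(0,I_n/2)$ vector to both errors.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fano}]
Let $0<\delta<e_h$. By greedy selection, $K_h$ contains $M=2^{h-1}+1\ge2^{h/2}$ points $b_i$ at pairwise $\ell$-distance greater than $\delta$. Let $P_i$ be the law of $Y$ at $b_i/4\in K$, and $P_0$ the law at zero. Then $\E_0(dP_i/dP_0)^2\le e^{h/16}$. The events $A_i=\{\ell(\hat\beta-b_i/4)\le\delta/8\}$ are disjoint. Two applications of the Cauchy--Schwarz inequality give
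\[
\frac1M\sum_iP_i(A_i)\le\frac{e^{h/32}}M\sum_iP_0(A_i)^{1/2}\le e^{h/32}M^{-1/2}\le0.87 .
\]
The mean squared error at some $b_i/4$ is therefore at least $0.13\,\delta^2/64\ge(\delta/23)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:atoms}]
Let $M=\lceil\log(ek)\rceil\le2\log(ek)$. Take $\nu_+$, $\nu_-$ and the moment differences $\mu_m$ from Lemma \ref{lem:mom}.

\textbf{Step 1:} compare the two laws of a single term.

For $z\in\RR^n$, define $g_\pm(z)=\E\exp(sU^\top z-s^2\|U\|_2^2/2)$, where $s\sim\nu_\pm$ is independent of $U$. Let $Z\sim N(0,I_n)$. Then $\E g_\pm(Z)=1$. Integrating over $Z$ and expanding the exponential gives
\[
\E\{g_+(Z)-g_-(Z)\}^2=\sum_{m\ge1}\mu_m^2\,\frac{\E(U^\top U')^m}{m!}
\le\frac{\|\E U\|_2^2}{4M^2}+4\sum_{m>M}8^{-m}\le\frac1{k^2}.
\]
Here we used (ii) and $8^{-M}\le1/(8k^2)$.

\textbf{Step 2:} exchange the terms one at a time.

Let $\hat T$ estimate $L^\top\beta$ with maximal root mean square risk $r<\infty$ on $K$. Put $F(b)=\E\hat T(Xb+Z)$, so that $|F(b)-L^\top b|\le r$ on $K$. Let $a_1,\dots,a_k$ be independent copies of $a$. For $0\le j\le k$, let $\beta^{(j)}=\sum_is_ia_i$, where the $s_i$ are independent of each other and of the $a_i$, with law $\nu_+$ for $i\le j$ and $\nu_-$ for $i>j$.

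The laws of $\beta^{(j)}$ and $\beta^{(j-1)}$ differ only through the $j$th term. Condition on the sum $b$ of the other terms, which lies in $K$ by (i). The conditional difference between the expectations of $F$ equals
\[
\E\big[\{\hat T(Xb+Z)-L^\top b\}\{g_+(Z)-g_-(Z)\}\big].
\]
By Step 1 this is at most $r/k$ in absolute value. Summing over $j$ yields $|\E F(\beta^{(k)})-\E F(\beta^{(0)})|\le r$. Since $\beta^{(0)}$ and $\beta^{(k)}$ lie in $K$,
\[
\frac{k}{2M}\,|\E L^\top a|=|\E L^\top\beta^{(k)}-\E L^\top\beta^{(0)}|\le3r. \qedhere
\]
\end{proof}

\section{Proofs for Section \ref{sec:upper}}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Write $\omega=\omega(K^+)$. The set $K^+$ is balanced. For $b\in K^+$, the vector $b/\max\{1,\|Xb\|_2\}$ times a random sign is hidden. Hence
\begin{equation}\label{eq:growth}
\ell(b)\le\omega\max\{1,\|Xb\|_2\},\qquad b\in K^+.
\end{equation}
Let $\Phi_0(u)=\eta n^{-1}e^{-1/2}\sum_{i=1}^n\cosh(u_i)$. Choose $r\ge1$ such that $\Phi_0(u)\ge\omega^2\|u\|_2^2$ whenever $\|u\|_2>r$. Let $S$ be the closure of
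\[
\{(Xb,\ell(b)^2):\ b\in K^+,\ \|Xb\|_2\le r\}\subset\RR^n\times\RR.
\]
By \eqref{eq:growth}, $S$ is compact. We denote its points by $(u,y)$.

\textbf{Step 1:} show that $\int y\,d\pi\le9\omega^2$ for every probability measure $\pi$ on $S$ satisfying
\begin{equation}\label{eq:relaxed}
\int\cosh(t^\top u)\,d\pi\le2e^{\|t\|_2^2/2}\qquad\text{for all }t\in\RR^n.
\end{equation}

Fix $0<\zeta\le1/2$. Cover $S$ by finitely many balls of radius $\zeta$ centered at points $(Xb,\ell(b)^2)$ with $b\in K^+$. Rounding a draw from $\pi$ to a center gives a finitely valued $B\in K^+$ such that
\[
\E\,\ell(B)^2\ge\int y\,d\pi-\zeta,\qquad \E\cosh(t^\top XB)\le2e^{\|t\|_2^2/2+\|t\|_2/2}.
\]
For $\|t\|_2\ge1$ the last bound is at most $e^{9\|t\|_2^2/2}$. For $\|t\|_2<1$, use the inequality $\cosh(ax)-1\le a^2(\cosh x-1)$, valid for $|a|\le1$, together with the bound at $t/\|t\|_2$. This gives
\[
\E\cosh(t^\top XB)\le1+(2e-1)\|t\|_2^2\le e^{9\|t\|_2^2/2}.
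\]
Thus $B/3$ times an independent random sign is hidden, and $\E\,\ell(B)^2\le9\omega^2$. Let $\zeta\to0$.

\textbf{Step 2:} construct the contrasts.

For a finitely supported nonnegative measure $\nu$ on $\RR^n$ with total mass $|\nu|$, let
\[
\Phi_\nu(u)=\int e^{-\|t\|_2^2/2}\cosh(t^\top u)\,d\nu(t),\qquad
G(\pi,\nu)=\int\{y-\Phi_\nu(u)\}\,d\pi+2|\nu|.
\]
The probability measures on $S$ form a weakly compact convex set. The function $G$ is affine in each argument and continuous in $\pi$. The minimax theorem (Fan, 1953) therefore gives $\inf_\nu\max_\pi G=\max_\pi\inf_\nu G$.

The infimum over $\nu$ equals $\int y\,d\pi$ if \eqref{eq:relaxed} holds, and $-\infty$ otherwise. By Step 1, there is $\nu$ such that
\[
y\le\alpha+\Phi_\nu(u)\quad\text{on }S,\qquad\text{where }\alpha=9\omega^2+\eta-2|\nu|.
\]
Since $(0,0)\in S$ and $\Phi_\nu$ is smallest at zero, $\alpha+\Phi_\nu\ge0$ everywhere. Put $\Phi=\Phi_\nu+\Phi_0$. Using \eqref{eq:growth} when $\|Xb\|_2>r$, we obtain
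\begin{equation}\label{eq:cert}
\ell(b)^2\le\alpha+\Phi(Xb)\qquad\text{for all }b\in K^+.
\end{equation}
Moreover, every $1$-sub-Gaussian $\varepsilon$ satisfies $\E\Phi(\varepsilon)\le|\nu|+\eta$.

\textbf{Step 3:} bound the risk.

List a countable subset of $K$ whose image under $X$ is dense in $XK$. Let $\hat\beta$ be its first element satisfying \eqref{eq:est}; this choice is measurable. The vector $b=(\hat\beta-\beta)/2$ lies in $K^+$, and $Xb=\{\varepsilon-(Y-X\hat\beta)\}/2$. Since $\Phi$ is convex and even,
\[
\Phi(Xb)\le\tfrac12\Phi(\varepsilon)+\tfrac12\Phi(Y-X\hat\beta)\le\Phi(\varepsilon)+\eta.
\]
By \eqref{eq:cert}, $\E\,\ell(\hat\beta-\beta)^2\le4(\alpha+|\nu|+2\eta)\le36\omega^2+12\eta$.

Finally, if $B\in\kappa K$ is hidden and $\kappa\ge1$, then $B/\kappa\in K$ is hidden. So $K^+\subset\kappa K$ implies $\omega(K^+)\le\kappa\,\omega(K)$. The last claim follows by letting $\eta\to0$ and using Theorem \ref{thm:lower}.
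\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
We may assume that the numbers $e_{2^j}$, $j\le J$, are finite. For a random vector $V$, write $[V]=\{\E\,\ell(V)^2\}^{1/2}$. Let $B_J$ be any hidden vector in $K$. Sub-Gaussianity gives $\E\|XB_J\|_2^2\le n\le8\cdot2^J$.

\textbf{Step 1:} halve the second moment at a small cost in $\ell$.

Let $j\ge1$, $h=2^j$ and $\delta>e_h$. Suppose that $B_j\in K$ is hidden and $\E\|XB_j\|_2^2\le8h$. Define
\[
Q=\max\big\{1,\lceil\|XB_j\|_2/\sqrt h\rceil\big\}.
\]
Then $(\E Q^2)^{1/2}\le1+\sqrt8<4$ and $B_j/Q\in K_h$. Cover $K_h$ by $2^{h-1}$ translates of $\{\ell\le\delta\}$, and let $I$ index the first translate containing $B_j/Q$. Put
\[
B_{j-1}=\E(B_j\mid Q,I).
\]
This vector lies in $K$ by convexity, and it is hidden by Jensen's inequality. Given $(Q,I)$, both $B_j$ and $B_{j-1}$ lie in one translate of the convex set $\{\ell\le Q\delta\}$. Hence $[B_j-B_{j-1}]\le8\delta$.

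A positive integer variable with mean at most $4$ has Shannon entropy at most $1+\log4$, by comparison with the geometric law. So the entropy of $(Q,I)$ is at most $(h-1)\log2+1+\log4$. Lemma \ref{lem:ent} now gives
\[
\E\|XB_{j-1}\|_2^2\le2(h+1)\log2+2\le4h=8\cdot2^{j-1},
\]
where the second inequality uses $h\ge2$.

\textbf{Step 2:} iterate.

Apply Step 1 for $j=J,\dots,1$. We reach $B_0\in K$ with $\E\|XB_0\|_2^2\le8$. Since $K_1$ is symmetric, $\ell\le e_1$ on $K_1$. Therefore $\ell(B_0)\le e_1\max\{1,\|XB_0\|_2\}$, and $[B_0]\le4e_1$. Summing the increments and letting each $\delta$ decrease to $e_{2^j}$ gives $[B_J]\le8\sum_{j=0}^Je_{2^j}$.

Since $K^+=K$, the remaining claims follow from Theorem \ref{thm:upper} and Lemma \ref{lem:fano}.
\end{proof}

\section{Proofs for Section \ref{sec:appl}}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
We use that $\rho_L$ is nondecreasing and that $\rho_L(cr)\le c\rho_L(r)$ for $c\ge1$.

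\textbf{Step 1:} the lower bound.

Let $k=\lfloor(C\sqrt n/\sigma)^{2/(2\xi+1)}\rfloor$, which is positive for large $n$, and let
\[
r=\frac{k\sigma}{\sqrt n\log(ek)}\asymp\frac{n^{-\gamma}}{\log n}.
\]
Let $b$ attain the maximum in \eqref{eq:rho}. With probability $|b_j|/r$, let $a$ be the $j$th coordinate vector times $\mathrm{sign}(b_j)\sigma/\sqrt n$. With the remaining probability let $a=0$. Then $\E a=b\log(ek)/k$ and $\|Xa\|_2\le\sigma$, so condition (ii) of Theorem \ref{thm:atoms} holds.

The sums in condition (i) are $k$-sparse, with $\ell_1$ norm at most $k\sigma/\sqrt n\le Ck^{1/2-\xi}$. They belong to $\M^*_{C,\xi}$ by Lemma \ref{lem:seq}(b). Theorem \ref{thm:atoms} gives $\RG\ge\rho_L(r)/12$.

\textbf{Step 2:} the upper bound.

Put $\lambda=\sqrt{\log p/n}$ and $k=\lceil\lambda^{-2/(2\xi+1)}\rceil$. For small $\lambda$ we have $c_0\lambda\sqrt k\le1/2$. Let $\tilde\beta$ minimize $\|X^\top(Y-Xb)\|_\infty$ over the compact set $\M^*_{C,\xi}$. Write $\Delta=\tilde\beta-\beta$ and $\zeta=\|X^\top\varepsilon\|_\infty/n$.

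A union bound gives $\E\zeta^2\lesssim\lambda^2$. By the definition of $\tilde\beta$, $\|X^\top X\Delta\|_\infty\le2n\zeta$, so $\|X\Delta\|_2^2\le2n\zeta\|\Delta\|_1$. By Lemmas \ref{lem:class} and \ref{lem:seq}(a), the entries of $\Delta$ beyond the $k$ largest have $\ell_1$ norm of order at most $k^{1/2-\xi}\le k\lambda$. Assumption \ref{ass:re} then yields, for a constant $C'$,
\[
\|\Delta\|_1\le\sqrt k\|\Delta\|_2+C'k\lambda\le c_0\sqrt{2k\zeta\|\Delta\|_1}+\tfrac12\|\Delta\|_1+C'k\lambda.
\]
Hence $\|\Delta\|_1\lesssim k(\zeta+\lambda)$.

For any fixed $w$, the estimator $L^\top\tilde\beta+w^\top(Y-X\tilde\beta)$ has error $w^\top\varepsilon+(L-X^\top w)^\top\Delta$. Its root mean square is of order at most $\sigma\|w\|_2+k\lambda\|L-X^\top w\|_\infty$. Minimize over $w$ and note that $k\lambda\asymp(\log p/n)^\gamma$.
\end{proof}

The next lemma supplies both panel upper bounds.

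\begin{lemma}\label{lem:panel}
Suppose that $\Gamma=\Gamma_1+\Gamma_2$ with $\rank\Gamma_1\le k$. The estimator \eqref{eq:panelest} satisfies, with a universal constant,
\[
\{\E(\hat\theta-\theta)^2\}^{1/2}\lesssim\frac{\sigma k\sqrt m+k\|\Gamma_2\|_{\op}+\|\Gamma_2\|_*}{m\,d_m}.
\]
\end{lemma}

\begin{proof}
Write $\Pi=\theta I_m+H+E$, where $H$ comes from $\Gamma_1$ and $E$ from $\Gamma_2+\varepsilon$. Then $\rank H\le k$, and
\[
\|\Pi-\tilde\theta I_m-\tilde H\|_{\op}\le s_{k+1}(H+E)\le\|E\|_{\op}.
\]
Hence $\|(\tilde\theta-\theta)I_m+\tilde H-H\|_{\op}\le2\|E\|_{\op}$. The matrix $\tilde H-H$ has rank at most $2k<m$, so it has a null vector. It follows that $|\tilde\theta-\theta|\le2\|E\|_{\op}$, and then that $\|\tilde H-H\|_{\op}\le4\|E\|_{\op}$. Therefore
\[
m|\hat\theta-\theta|=|\tr E-\tr(\tilde H-H)|\le|\tr E|+8k\|E\|_{\op}.
\]
The contributions of $\Gamma_2$ to $|\tr E|$ and $\|E\|_{\op}$ are at most $\|\Gamma_2\|_*/d_m$ and $\|\Gamma_2\|_{\op}/d_m$. The $m\times m$ matrix $P^\top\varepsilon Q$ is $\sigma$-sub-Gaussian. Its contribution to $\tr E$ has root mean square at most $\sigma\sqrt m/d_m$. A union bound over $1/4$-nets of the unit sphere gives the same order for its contribution to $\|E\|_{\op}$.
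\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:panel}]
The upper bound follows from Lemma \ref{lem:panel} with $k=R$, $\Gamma_2=0$ and the best $m>2R$.

For the lower bounds, rotate rows and columns so that $D$ is diagonal. This preserves the parameter space and both error models. Square matrices below are identified with $N\times T$ matrices by adding or deleting zero rows and columns. Write $D=D_0+\diag(\tilde d)$, where $\tilde d_m=d_m1\{m>R_0\}$ and $\rank D_0\le R_0$. Put $k=R-R_0$, so that $R/2\le k\le R_0+1$. If $\tilde d=0$, then $\theta$ is unidentified and both risks are infinite. So assume $\tilde d\ne0$.

\textbf{Step 1:} Gaussian errors.

Let $v_m=\varsigma_m(\tilde d_m/\delta_{R_0})^{1/2}$, with independent random signs $\varsigma_m$. Define the random parameter
\begin{equation}\label{eq:atom}
a=\sigma\big(-1/\delta_{R_0},\ vv^\top+D_0/\delta_{R_0}\big).
\end{equation}
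In the notation of Theorem \ref{thm:atoms}, $U=vv^\top-\diag(\tilde d)/\delta_{R_0}$. This is the off-diagonal part of $vv^\top$, so $\E U=0$. The inner product of two independent copies is $S^2-1$, where
\[
S=\sum_m\varsigma_m\varsigma_m'\tilde d_m/\delta_{R_0}
\]
is a Rademacher sum of variance one. Its even moments are at most the Gaussian ones. Hence, for $l\ge2$,
\[
\E|S^2-1|^l\le(2l-1)!!+1\le2^ll!.
\]
A linear combination of $k$ values of $a$ has a nuisance component of rank at most $k+R_0=R$. Theorem \ref{thm:atoms} gives $\RG(\mathcal F_R)\ge\sigma k/\{12\,\delta_{R_0}\log(ek)\}$.

\textbf{Step 2:} construct a sub-Gaussian matrix of rank $k$.

For $j\ge0$, let $m_j=k2^j$. Consider the index blocks $\{m_j,\dots,2m_j-1\}$, taking finitely many of them, enough to cover the support of $\tilde d$. Let $V_0=k^{1/4}I_k$. For $j\ge1$, let $V_j$ be $m_j^{1/4}$ times the first $k$ columns of a Haar matrix $O_j\in SO(m_j)$, with the $O_j$ independent. Stack the $V_j$ into a matrix $V$, with zero rows for indices below $k$. Then $\E VV^\top$ is diagonal and equals $k/\sqrt{m_j}$ on block $j$.

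We claim that $VV^\top-\E VV^\top$ is $C_1$-sub-Gaussian for a universal constant $C_1$. It suffices to test against a symmetric matrix $A$, with blocks $A_{ji}$. We have $\langle A,VV^\top-\E VV^\top\rangle=\sum_{j\ge1}F_j$, where
\[
F_j=\langle A_{jj},V_jV_j^\top-\E V_jV_j^\top\rangle+2\sum_{i<j}\langle A_{ji},V_jV_i^\top\rangle.
\]
Given $V_0,\dots,V_{j-1}$, the variable $F_j$ has mean zero. As a function of $O_j$ in Frobenius norm, its Lipschitz constant is at most
\[
2m_j^{1/2}\|A_{jj}\|_F+2m_j^{1/4}\sum_{i<j}m_i^{1/4}\|A_{ji}\|_F\ \lesssim\ m_j^{1/2}\Big(\sum_{i\le j}\|A_{ji}\|_F^2\Big)^{1/2}.
\]
Here we used the Cauchy--Schwarz inequality and $\sum_{i\le j}m_i^{1/2}\lesssim m_j^{1/2}$.

A $\Lambda$-Lipschitz function $F$ of a Haar matrix in $SO(m)$ satisfies $\E e^{F-\E F}\le e^{C_2\Lambda^2/m}$ for a universal $C_2$; see Meckes (2019, Chapter 5). The case $m=2$ follows from boundedness. Applying this successively, starting from the last block, gives $\log\E\exp(\sum_jF_j)\lesssim\|A\|_F^2$. This proves the claim.

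\textbf{Step 3:} sub-Gaussian errors.

Let $W$ be diagonal, with $W_{mm}^2=\tilde d_m\sqrt{m_j}/\tau_{R_0}$ for $m$ in block $j$ and zero otherwise. Since $m_j\le m$, we have $\|W\|_{\op}\le1$. Put
\[
\theta_0=\frac{\sigma k}{C_1\tau_{R_0}},\qquad \Gamma=\frac\sigma{C_1}WVV^\top W+\theta_0D_0.
\]
Then $\rank\Gamma\le R$ and $\E\Gamma=\theta_0D$. By Step 2, $\Gamma-\theta_0D$ is $\sigma$-sub-Gaussian. Thus $(-\theta_0,\Gamma)$ is hidden, and Theorem \ref{thm:lower} gives $\Rc(\mathcal F_R)\ge\theta_0/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approxrank}]
The vector of singular values of $\Gamma/\sqrt{NT}$ belongs to $\M^*_{C,\xi}$ if and only if $(\theta,\Gamma)\in\mathcal P_{C,\xi}$.

For the lower bound we may assume $D\ne0$. Use \eqref{eq:atom} with $R_0=0$, so that $D_0=0$ and $\delta_0=\|D\|_F$. Then $\|v\|_2^2=\|D\|_*/\|D\|_F\le\sqrt T$. Let $k=\lfloor(C\sqrt N/\sigma)^{2/(2\xi+1)}\rfloor\asymp k_N$. The sums in Theorem \ref{thm:atoms}(i) have a nuisance component of rank at most $k$ and nuclear norm at most
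\[
\sigma k\sqrt T\le C\sqrt{NT}\,k^{1/2-\xi}.
\]
They belong to $\mathcal P_{C,\xi}$ by Lemma \ref{lem:seq}(b). Condition (ii) was verified in the preceding proof, so Theorem \ref{thm:atoms} gives the lower bound.

For the upper bound, take $k=k_N$ and let $\Gamma_1$ be the best rank-$k$ approximation of $\Gamma$. By Lemma \ref{lem:seq}(a),
\[
k\|\Gamma_2\|_{\op}+\|\Gamma_2\|_*\lesssim\sqrt{NT}\,k^{1/2-\xi}\le k\sqrt T\lesssim k\sqrt m.
\]
Now apply Lemma \ref{lem:panel}.
\end{proof}

\section{Some General Lemmas}

\begin{lemma}\label{lem:ent}
Let $U$ be $1$-sub-Gaussian, and let $\Lambda$ be a finitely valued random variable with Shannon entropy $H(\Lambda)$ in natural units. Then $\E\|\E(U\mid\Lambda)\|_2^2\le2H(\Lambda)$.
\end{lemma}

\begin{proof}
Let $A$ be an event of positive probability and put $t=\E(U\mid A)$. By Jensen's inequality,
\[
P(A)e^{\|t\|_2^2}\le\E e^{t^\top U}\le e^{\|t\|_2^2/2}.
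\]
Hence $\|t\|_2^2\le2\log\{1/P(A)\}$. Average over the level sets of $\Lambda$.
\end{proof}

\begin{lemma}\label{lem:mom}
For each integer $M\ge1$ there are probability measures $\nu_\pm$ on $[-1/4,1/4]$ such that $\mu_m=\int s^m\,d(\nu_+-\nu_-)$ satisfies $\mu_1=1/(2M)$, $\mu_m=0$ for $2\le m\le M$, and $|\mu_m|\le2\cdot4^{-m}$ for all $m$.
\end{lemma}

\begin{proof}
Bernstein's inequality states that $|q'(0)|\le M\max_{[-1,1]}|q|$ for polynomials $q$ of degree at most $M$. By the Hahn--Banach and Riesz theorems, there is a signed measure $\chi$ on $[-1,1]$ with total variation at most $2$ and $\int q\,d\chi=2q'(0)/M$ for all such $q$. Taking $q=1$ shows that its positive and negative parts have the same mass, which is at most one. Add equal masses at zero to make them probability measures, and rescale by $s\mapsto s/4$.
\end{proof}

\begin{lemma}\label{lem:seq}
The following hold.
\begin{itemize}
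\item[(a)] If $v\in\M^*_{C,\xi}$, then $|v|_{(j)}\le C(j/2)^{-\xi-1/2}$. If also $\xi>1/2$, then $\sum_{j>k}|v|_{(j)}\lesssim Ck^{1/2-\xi}$ for $k\ge1$.
\item[(b)] If $\xi\ge1/2$, $\|v\|_0\le k$ and $\|v\|_1\le Ck^{1/2-\xi}$, then $v\in\M^*_{C,\xi}$.
\item[(c)] If $0<\xi<1/2$, then $\M^*_{C,\xi}$ lies between two multiples, depending only on $\xi$, of the convex set $\{v:\sum_{j\le t}|v|_{(j)}\le Ct^{1/2-\xi}\text{ for all }1\le t\le p\}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), take $s=\lfloor j/2\rfloor$ in the inequality $(j-s)|v|_{(j)}^2\le C^2(s+1)^{-2\xi}$, and then sum over $j>k$.

For (b), the approximation error vanishes when $s\ge k$. When $s<k$,
\[
\sum_{j>s}|v|_{(j)}^2\le|v|_{(s+1)}\|v\|_1\le\frac{\|v\|_1^2}{s+1}\le C^2(s+1)^{-2\xi}.
\]

For (c), one inclusion follows by summing the bound in (a). Conversely, membership in the convex set implies $|v|_{(t)}\le Ct^{-\xi-1/2}$. Hence $\sum_{t>s}|v|_{(t)}^2\le C^2\{1+1/(2\xi)\}(s+1)^{-2\xi}$.
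\end{proof}

\end{document}
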